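# SOURCE-UNIVERSAL FINITARY ISOMORPHISMS OF POISSON POINT PROCESSES

Claude

*Autonomous unpublished manuscript*

Soo and Wilkens (*Ann. Probab.* **47** (2019) 3055–3081) showed that Poisson point processes on $\mathbb R^d$ of any two intensities are finitarily isomorphic, and asked whether one map can serve two source intensities. We construct one isometry-equivariant finitary map that serves all source intensities. The tail of its coding window is exponential in the volume, which is optimal up to a dimensional constant in the exponent. We also show that a map serving two intensities never has a finitary inverse.

## 1. Introduction.

Fix $d\ge1$. Let $\mathbb M$ be the space of locally finite subsets of $\mathbb R^d$, which we identify with their counting measures, and let $P_r$ be the law of the Poisson point process of intensity $r>0$. The group $G$ of isometries of $\mathbb R^d$ acts on $\mathbb M$ and preserves $P_r$. We write $\mathcal L$ for Lebesgue measure, $B(z,t)$ for the open ball of radius $t$ about $z$, and $B_t=B(\mathbf 0,t)$.

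A Borel map $\phi:\mathbb M\to\mathbb M$ is a *factor from $r$ to $s$* if it sends $P_r$ to $P_s$ and commutes with $G$ on a set of full $P_r$-measure. It is an *isomorphism* if it is also injective on a set of full measure. We use the same words for the diagonal action on $(\mathbb M\times\mathbb M,P_r\times P_s)$, which we denote by $(r,s)$.

A *coding window* for $\phi$ is a measurable function $w:\mathbb M\to\mathbb N\cup\{\infty\}$ such that, for all $\mu,\mu'\in\mathbb M$ that agree on $B_{w(\mu)}$, the outputs $\phi(\mu)$ and $\phi(\mu')$ agree on $B_1$. A map is *finitary* if it has a coding window that is almost surely finite.

Ornstein and Weiss [8] proved that all Poisson systems on $\mathbb R^d$ are isomorphic. Their result was strengthened in [10] as follows.

**THEOREM 1** (Soo and Wilkens). *For all $r,s>0$ there is a finitary isomorphism from $r$ to $s$ with finitary inverse.*

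The map in Theorem 1 depends on $r$. Soo and Wilkens asked ([10], Question 1) whether, given $r\ne r'$, a single map can be a finitary isomorphism both from $r$ to $s$ and from $r'$ to $s$. Without finitariness, one could read off the intensity by the law of large numbers. A finitary map cannot do this, since $P_r$ and $P_{r'}$ are equivalent on every bounded set. Our main theorem answers the question for all intensities at once, and bounds the coding window.

**THEOREM 2** (Source-universal isomorphism). *There are constants $c,C>0$, depending only on $d$, with the following property. For each $s>0$ there are a Borel map $\phi:\mathbb M\to\mathbb M$ commuting with $G$ and a coding window $w$ for $\phi$ such that, for every $r>0$, the map $\phi$ is an isomorphism from $r$ to $s$ and*
$$P_r(w>t)\le C\exp\big(-c\min(r,s)\,t^d\big)\qquad\text{for all }t\ge121. \tag{1.1}$$

The dependence of the exponent on $r$, $s$ and $t$ cannot be improved, even by a map designed for one pair $r\neq s$. Nor can the finitary inverse of Theorem 1 be retained.

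**THEOREM 3** (Optimality). *Let $\phi$ be any isomorphism from $r$ to $s$, with coding window $w$.*

(a) *If $r\ne s$, then*
$$\limsup_{t\to\infty}\frac{\log P_r(w>t)}{\mathcal L(B_t)}\ge-3^d\min(r,s).$$
*In particular, $w$ is not almost surely bounded.*

(b) *If $\phi$ is also a finitary factor from $r'$ to $s$ for some $r'\ne r$, then no map $\theta$ that is finitary under $P_s$ satisfies $\theta\circ\phi=\mathrm{id}$ $P_r$-almost surely.*

Harvey, Holroyd, Peres and Romik [4] constructed source-universal finitary factors with exponential tails between finite-valued i.i.d. processes with an entropy gap, and raised the question of source-universal isomorphisms. Holroyd, Lyons and Soo [5] constructed a source-universal finitary factor between Poisson processes. Theorem 1 has been extended to renewal processes on the line by Spinka [11], who also obtains exponential tails there, and to nondiscrete, noncompact, locally compact Polish groups by Wilkens [12]. Those isomorphisms are built for a given source. Bounded windows were ruled out for $d=1$ and $r<s$ in [10], Proposition 24.

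Like [10], we start with an isomorphism from $r$ to $(r,s)$ that does not depend on $r$. The new step is an isomorphism from $(r,s)$ to $s$ that does not depend on $r$ either. It comes from a result about graphs, which we now state.

A *stationary network* $\mathcal N$ consists of a random set $V\in\mathbb M$, a connected locally finite graph on $V$, and subsets $W_1,W_2,\ldots$ of $V$, with joint law invariant under translations by $\mathbb Z^d$. Let $\nu=(\nu_k)_{k\ge1}$ be a sequence of probability measures on infinite binary strings. *Inputs with law $\nu$* are random variables $U_v$ and $x_k(v)$, for $v\in V$ and $k\ge1$, that are independent given $\mathcal N$ and have the following conditional laws. Each $U_v$ is uniform on $[0,1]$. The string $x_k(v)$ has law $\nu_k$ if $v\in W_k$, and is the zero string otherwise.

A *rule of radius two* assigns to each vertex $v$ an output $U'_v\in[0,1]$. The output is a Borel function of the isomorphism class of the graph ball of radius two rooted at $v$, decorated by the inputs and the sets $W_k$.

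**PROPOSITION 4.** *For every stationary network $\mathcal N$ there is a rule of radius two, depending only on the law of $\mathcal N$, such that for every $\nu$:*

(a) *given $\mathcal N$, the outputs are independent and uniform on $[0,1]$;*

(b) *the inputs are almost surely a measurable function, depending on $\nu$, of $\mathcal N$ and the outputs.*

For example, a single block code is an isomorphism from $(\nu_1\times\mathcal L|_{[0,1]})^{\mathbb Z^d}$ to $(\mathcal L|_{[0,1]})^{\mathbb Z^d}$ for every $\nu_1$.

The proof has two parts. First we repeatedly shuffle the strings in ever larger blocks and record the permutations that sort them. These permutations are uniform whatever $\nu$ is, and together they determine the strings. This use of exchangeability goes back to von Neumann [7], Elias [2] and Peres [9]. The permutations depend on arbitrarily distant inputs, so in the second part we replace each of them by messages computed locally along a path. For this we iterate a protocol of Feige, Kilian and Naor [3]. The idea that such randomized encodings can make a bijection local is due to Applebaum, Ishai and Kushilevitz [1].

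## 2. Preliminary results.

We follow the strategy of [5] and [10]: certain points of a Poisson process can be resampled freely, and so can supply and store randomness. Our rule for selecting these points differs from theirs. It has no preferred scale, which is why the constants in (1.1) depend only on $d$.

### 2.1. Transferring randomness.

We write $\mathsf u_A$ for the uniform law on $A$.

**LEMMA 5.** *For nonatomic probability measures $\nu,\nu'$ on standard Borel spaces $E,E'$ there are maps $T[\nu,\nu']:E\to E'$, jointly Borel in the measures and the point, such that $T[\nu,\nu']$ sends $\nu$ to $\nu'$ and $T[\nu',\nu]\circ T[\nu,\nu']=\mathrm{id}$ $\nu$-almost surely.*

**PROOF.** Fix Borel identifications of $E$ and $E'$ with $\mathbb R$. Apply the distribution function of $\nu$ and then the quantile function of $\nu'$, defining the latter to be $0$ at $0$ and $1$. Both assertions follow from continuity of the distribution functions. □

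**REMARK 6.** To show that a factor $\phi$ is an isomorphism, it suffices to find a Borel map $\theta$ with $\theta\circ\phi=\mathrm{id}$ almost surely. If $\phi$ commutes with $G$ everywhere, it is then injective on a $G$-invariant set of full measure, namely the set of $\mu$ such that $\theta(\phi(g\mu))=g\mu$ for Haar-almost every $g$.

### 2.2. Markers.

Let $a=(a_0,\ldots,a_d)$ be an ordered simplex in $\mathbb R^d$ of diameter $\delta=\delta(a)>0$. Call it *fat* if each vertex is at distance more than $\delta/2$ from the affine hull of the others. This is an open condition, and regular simplices satisfy it. Put
$$\Delta=\Big\{\lambda\in\mathbb R^{d+1}:\ \sum_i\lambda_i=1,\ \ \frac1{4d}<\lambda_0<\cdots<\lambda_d\Big\}.$$
The *core* of $a$ is $\{\sum_i\lambda_ia_i:\lambda\in\Delta\}$, and its *guard ball* is $B(a_0,10d\delta)$.

A *marker* of $\mu\in\mathbb M$ is a pair $(a,x)$, with $a$ fat and $x$ in its core, such that the points of $\mu$ in the guard ball are exactly $a_0,\ldots,a_d,x$. We call $v=a_0$ its *site* and $x$ its *free point*. Its *label* $\lambda_v\in\Delta$ is the vector of barycentric coordinates of $x$. Its *frame* $g_v\in G$ is the isometry that sends $\mathbf 0$ to $v$ and whose linear part sends the standard basis to the Gram–Schmidt orthonormalization of $a_1-a_0,\ldots,a_d-a_0$. An isometry $g$ sends markers to markers, preserves labels, and replaces $g_v$ by $gg_v$.

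Distinct markers share no point. Indeed, if they did, the one of smaller diameter would lie in the guard ball of the other, so they would consist of the same $d+2$ points. These points determine the marker, since $x$ is the only one that is not extreme, and its barycentric coordinates order the rest. It follows that each marker lies outside the guard balls of all the others.

The *skeleton* of $\mu$ consists of $\mu$ with its free points removed, together with the set of simplices of its markers. The skeleton and the labels determine $\mu$. To *relabel* $\mu$ is to move its free points within their cores.

**LEMMA 7.** *Any relabeling $\mu'$ of $\mu\in\mathbb M$ belongs to $\mathbb M$ and has the same skeleton as $\mu$.*

**PROOF.** Let $x$ be in the core of a fat simplex $a$ of diameter $\delta$. Its distance to each facet exceeds $\delta/(8d)$. So for each $z$ there is a vertex $a_i$ with $\langle a_i-x,z-x\rangle\ge\delta\|z-x\|/(8d)$. Since $\|a_i-x\|\le\delta$, expanding $\|z-a_i\|^2$ gives
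$$\min_i\|z-a_i\|\le\|z-x\|\qquad\text{whenever }\|z-x\|\ge4d\delta. \tag{2.1}$$

Suppose a free point is moved into $B_t$. By (2.1) with $z=\mathbf 0$, either its simplex has a vertex in $B_t$, or $\mathbf 0\in B(a_0,5d\delta)$. The first case occurs for finitely many markers. The second occurs for at most one, as the balls $B(a_0,5d\delta)$ of distinct markers are disjoint. Thus $\mu'\in\mathbb M$.

Let $a$ and $b$ be simplices of distinct markers of $\mu$. Every point in the core of $b$ is at distance at least $9d\delta(b)$ from $a_0$. By (2.1), some vertex of $b$ is at least as close to $a_0$ as that point. Hence the core of $b$ misses the guard ball of $a$, and so $a$ is the simplex of a marker of $\mu'$. It follows that $\mu$ is a relabeling of $\mu'$, and the same argument shows that $\mu'$ has no further markers. □

For $\ell>0$, call $\mu$ *$\ell$-regular* if, for every $z\in B_{10\ell}$, the ball $B(z,\ell)$ contains the guard ball of a marker of $\mu$. This property depends only on $\mu\cap B_{11\ell}$.

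**LEMMA 8.** *There are $c_1,C_1>0$, depending only on $d$, such that for all $r,\ell>0$,*
$$P_r(\mu\text{ is not }\ell\text{-regular})\le C_1e^{-c_1r\ell^d}.$$

**PROOF.** Let $p$ be the $P_r$-probability that a cube of side $r^{-1/d}$ contains the guard ball of a marker. By scaling, $p$ does not depend on $r$. It is positive, since the cube may contain exactly $d+2$ points forming a small marker near its center. These events are independent for disjoint cubes.

Once $r\ell^d$ exceeds a dimensional constant, a ball of radius $\ell/2$ contains at least $c_2r\ell^d$ disjoint such cubes, where $c_2=c_2(d)>0$. Cover $B_{10\ell}$ by balls of radius $\ell/2$, whose number depends only on $d$. Each $B(z,\ell)$ with $z\in B_{10\ell}$ contains one of them, so a union bound gives the result. Smaller values of $r\ell^d$ are covered by enlarging $C_1$. □

In particular, a Poisson process is almost surely $\ell$-regular for all large integers $\ell$, and has infinitely many markers.

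**LEMMA 9.** *Let $X$ have law $P_r$. Given the skeleton of $X$, its labels are independent and uniform on $\Delta$.*

**PROOF.** We use the multivariate Mecke equation ([6], Theorem 4.4): for measurable $f\ge0$,
$$\mathbb E\sum_{p_1,\ldots,p_n\in X\ \mathrm{distinct}}f(p,X)=r^n\int\mathbb E f\big(p,X\cup\{p_1,\ldots,p_n\}\big)\,dp .$$
Enumerate the simplices of the markers as a measurable function of the skeleton. Let $S$ be a measurable set of skeletons, and let $H\subseteq\Delta^k$ be Borel. Take $n=k(d+2)$. Let $f$ indicate that $p=((a^i,x^i))_{i\le k}$ lists the first $k$ markers, that the skeleton is in $S$, and that the $k$ labels lie in $H$.

On the right side, fix the simplices $a^i$. By Lemma 7, the probability of the first two conditions does not depend on the positions of the $x^i$ in their cores. Barycentric coordinates are affine, so the integral equals $\mathsf u_\Delta^{\otimes k}(H)$ times its value for $H=\Delta^k$. That value is the probability that the skeleton is in $S$. □

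### 2.3. Voronoi cells.

The *cell* $C_v$ of a site $v$ is the open convex set of points that are strictly closer to $v$ than to every other site. It contains the core of the marker at $v$. Two sites are *adjacent* if the closures of their cells meet. We write $A_v=g_v^{-1}C_v$; this set is unchanged when an isometry is applied to the configuration.

**LEMMA 10** (Locality). *Let $\mu$ be $\ell$-regular, and let $\mu'$ agree with $\mu$ on $B_{11\ell}$. Then $\mu$ and $\mu'$ have the same markers with sites in $B_{9\ell}$, and the same cells at sites in $B_{7\ell}$. For a site $v\in B_{7\ell}$ we have $\overline{C_v}\subset B(v,\ell)$, and all sites adjacent to $v$ lie in $B(v,2\ell)$. Every cell meeting $B_\ell$ has its site in $B_{2\ell}$.*

**PROOF.** Both configurations are $\ell$-regular. Let $v\in B_{9\ell}$ be a site of either one, and let $\|z-v\|=\ell$. The ball $B(z,\ell)$ contains a site $u$, and $0<\|u-v\|<2\ell$. So the guard ball at $v$ has radius less than $2\ell$ and lies in $B_{11\ell}$. This proves the claim about markers.

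Now let $v\in B_{7\ell}$. As just seen, every $z$ with $\|z-v\|=\ell$ is strictly closer to some site in $B(v,2\ell)$ than to $v$. By convexity, the cell of $v$ computed from the sites in $B(v,2\ell)$ has closure inside $B(v,\ell)$. More distant sites neither alter this cell nor are adjacent to $v$. The last claim follows directly from regularity. □

Thus for a Poisson process the cells are almost surely bounded, and they cover $\mathbb R^d$ up to a null set. The graph of sites is locally finite. It is connected because the closed cells form a locally finite cover of $\mathbb R^d$.

The next result is a quantitative form of [10], Proposition 4, and its proof follows the same plan.

**PROPOSITION 11.** *Fix $s>0$. There is a Borel map $\psi_s:\mathbb M\to\mathbb M\times\mathbb M$, commuting with $G$, that is an isomorphism from $r$ to $(r,s)$ for every $r>0$. If $\mu$ is $\ell$-regular and $\mu'$ agrees with $\mu$ on $B_{11\ell}$, then $\psi_s(\mu)$ and $\psi_s(\mu')$ agree on $B_\ell$.*

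**PROOF.** Let $P_{s,A}$ be the law of a Poisson process of intensity $s$ on $A$. At each site $v$ of $\mu$, put
$$(\xi_v,\lambda'_v)=T[\mathsf u_\Delta,\;P_{s,A_v}\times\mathsf u_\Delta](\lambda_v).$$
Let $\psi_s(\mu)_1$ be $\mu$ relabeled by the $\lambda'_v$, and let $\psi_s(\mu)_2=\bigcup_v(g_v\xi_v\cap C_v)$. This map commutes with $G$, and the locality claim follows from Lemma 10.

Let $X$ have law $P_r$ and condition on its skeleton. By Lemma 9, all the $\xi_v$ and $\lambda'_v$ are independent, with laws $P_{s,A_v}$ and $\mathsf u_\Delta$. Hence $\psi_s(X)_2$ has law $P_s$ and is independent of the skeleton and the new labels. Also, $\psi_s(X)_1$ has law $P_r$ by Lemma 9.

By Lemma 7, the first output determines the skeleton and the $\lambda'_v$. The second then determines the $\xi_v$, and Lemma 5 recovers the $\lambda_v$ almost surely. □

## 3. Proof of Theorem 2.

We prove Proposition 4 in Sections 3.1 and 3.2, and then apply it to the graph of sites.

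### 3.1. Tools for source-universality.

Fix a stationary network, and define
$$m_n=16^n(m_1\cdots m_{n-1})^2,\qquad n\ge1 .$$
By Lemma 5, we may regard $U_v$ as a countable family of independent random variables, each uniform on a finite set. They are of four kinds:

- *matching bits* $e_j(v)\in\{0,1\}$, for $j\ge1$;
- *coins* $\zeta_{k,n,q}(v)\in\{0,1\}$, for $k,n,q\ge1$;
- permutations $\sigma_{k,n}(v)$ of $\{1,\ldots,m_n\}$, for $k,n\ge1$;
- *masks*, which are specified in Section 3.2 and are not used before then.

The *environment* $\omega$ consists of the network, the matching bits and the coins.

Let $\Gamma$ be the group freely generated by involutions $\tau_1,\tau_2,\ldots$. We let $\tau_j$ act on $V$ by exchanging $u$ and $v$ whenever $\{u,v\}$ is a connected component of the subgraph induced by $\{e_j=1\}$, and fixing all other vertices. The vertex $\tau_jv$ is equal or adjacent to $v$, and is determined by the matching bits within distance two of $v$. Almost surely, the ends of every edge are exchanged by some $\tau_j$, so $\Gamma$ acts transitively.

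Let $z(v)$ list the indicators of $v\in W_k$, the digits of the strings $x_k(v)$, and the coins and permutations at $v$. Each coordinate of $z(v)$ ranges over a finite set. A *formula* is a function
$$v\longmapsto\Phi\big(z(\gamma_1v),\ldots,z(\gamma_hv)\big),$$
where $\gamma_1,\ldots,\gamma_h\in\Gamma$ and $\Phi$ are deterministic, and $\Phi$ reads only finitely many coordinates. If $f_1,\ldots,f_h$ are formulas, then so is any fixed function of $f_1(\gamma_1v),\ldots,f_h(\gamma_hv)$.

**LEMMA 12** (Sorting). *There are formulas $\pi_{k,n}$, with values in the permutations of $\{1,\ldots,m_n\}$ and depending only on the law of $\mathcal N$, such that for every $\nu$:*

(a) *given $\omega$, the $\pi_{k,n}(v)$, for $k,n\geq1$ and $v\in V$, are independent and uniform;*

(b) *all the $x_k(v)$ and $\sigma_{k,n}(v)$ are almost surely measurable functions of $\omega$ and $(\pi_{k,n}(v))_{k,n,v}$.*

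**PROOF.** Given $\omega$, different values of $k$ will involve independent variables. So we fix $k$ and drop it from the notation; in particular $W=W_k$. The construction proceeds in rounds $n=1,2,\ldots$, and in round $n$ we write $m=m_n$.

*Forming blocks.* Fix a sequence of tuples $(\gamma_{q,1},\ldots,\gamma_{q,m})\in\Gamma^m$, $q\ge1$, with $\gamma_{q,1}$ the identity, in which every such tuple occurs infinitely often. At attempt $q$, a vertex $v$ becomes the *leader* of the ordered *block* $(\gamma_{q,1}v,\ldots,\gamma_{q,m}v)$ if

1. $\zeta_{n,q}(v)=1$, and $\zeta_{n,q}(\gamma_{q,j}^{-1}\gamma_{q,i}v)=0$ for all $i\ne j$;
2. each $\gamma_{q,i}v$ belongs to $W$ and to no block from an earlier attempt of this round.

If $v,v'$ are leaders at attempt $q$ and $\gamma_{q,i}v=\gamma_{q,j}v'$, then condition 1 forces $i=j$, and so $v=v'$. Thus the blocks of a round are disjoint, and each has $m$ distinct entries.

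If all attempts were made, the blocks would almost surely cover $W$. To see this, take distinct $v_1,\ldots,v_m\in W$. By transitivity, infinitely many $q$ satisfy $\gamma_{q,i}v_1=v_i$ for all $i$. At these attempts, condition 1 holds at $v_1$ independently with probability at least $2^{-m^2}$. So almost surely some $v_i$ lies in a block. Hence fewer than $m$ vertices of $W$ stay uncovered. By stationarity, their expected number is the same in every cube of the integer lattice, so it is zero.

We stop after finitely many attempts, as follows. Start with $W\cap B_n$ and, for $j=1,\ldots,n-1$ in turn, add every block of round $j$ that meets the current set. The resulting set $H_n$ is finite. Choose a deterministic $N_n$ such that the first $N_n$ attempts of round $n$ cover $H_n$ with probability at least $1-2^{-n}$, and make only these attempts. The blocks are functions of $\omega$, so $N_n$ does not depend on $\nu$. Almost surely,
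$$\text{the blocks of round }n\text{ cover }H_n\text{ for all large }n. \tag{3.1}$$

*Shuffling and sorting.* Put $x^0=x$. For a block $(u_1,\ldots,u_m)$ of round $n$, let $\sigma=\sigma_n(u_1)$ and set
$$x^n(u_i)=x^{n-1}(u_{\sigma(i)}),\qquad 1\le i\le m .$$
Let $\kappa$ be the permutation for which the $n$-digit prefixes of $x^n(u_{\kappa(1)}),\ldots,x^n(u_{\kappa(m)})$ are in lexicographic order, with ties broken by index. Define $\pi=\pi_n(u_1)=\sigma\circ\kappa$. Then
$$x^{n-1}(u_{\pi(i)})=x^n(u_{\kappa(i)}),\qquad1\le i\le m. \tag{3.2}$$
Set $x^n(v)=x^{n-1}(v)$ if $v$ is in no block, and $\pi_n(v)=\sigma_n(v)$ if $v$ is not a leader.

A vertex $u$ is the $i$th entry of a block from attempt $q$ exactly when $\gamma_{q,i}^{-1}u$ is a leader at that attempt. So, by induction on $q$, the indicator of being a leader at attempt $q$ is a formula. Each round has finitely many attempts, so induction on $n$ shows that $\pi_n$ and every digit of $x^n$ are formulas.

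*Proof of* (a). Condition on $\omega$. We claim that the strings $x^n(v)$, $v\in W$, and the permutations $\pi_j(v)$, $j\le n$, are all independent, the strings having law $\nu_k$ and the permutations being uniform. Assume this for $n-1$. The $\sigma_n(v)$ are independent of everything used so far, and for each of their values the shuffle preserves the law of the strings. Hence $x^n$ has that law, and $x^n$, $\sigma_n$ and $(\pi_j)_{j<n}$ are independent. The permutations $\kappa$ are functions of $x^n$. So, given $x^n$ and $(\pi_j)_{j<n}$, the $\pi_n(v)$ are independent and uniform. This proves the claim and (a).

*Proof of* (b). Condition on an $\omega$ satisfying (3.1). Consider an entry $u_e$ of a block of round $n$, and put $J=\pi^{-1}(e)$. By (3.2), the $n$-digit prefix of $x^{n-1}(u_e)$ is the $J$th smallest of the $n$-digit prefixes of $x^n$ on the block. That is, it is the least $b\in\{0,1\}^n$ with $\widehat F(b)\ge J/m$, where $\widehat F$ is the empirical distribution function of these prefixes.

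Let $F$ be the distribution function of the $n$-digit prefix under $\nu_k$. As a guess for the prefix of $x^{n-1}(u_e)$, take the least $b$ with $F(b)\ge J/m$. If the guess is wrong, then $J/m$ lies between $F(b)$ and $\widehat F(b)$ for some $b$. By the claim above, $J$ is uniform and independent of $\widehat F$. So the guess is wrong with probability at most
$$\sum_{b\in\{0,1\}^n}\Big(\mathbb E|\widehat F(b)-F(b)|+\frac1m\Big)\le\frac{2^{n+1}}{\sqrt{m_n}}. \tag{3.3}$$

Now fix $v\in W$ and $i\ge0$, and let $n$ be large. In a round $j<n$, the permutation $\kappa$ is determined by $n$-digit prefixes. So (3.2) computes the $n$-digit prefixes of $x^{j-1}$ on a block from those of $x^j$ and from $\pi$. Therefore the $n$-digit prefix of $x^i(v)$ can be computed from the recorded permutations and the $n$-digit prefixes of $x^{n-1}$ on a set $L$. This set is obtained from $\{v\}$ by successively adding the blocks of rounds $i+1,\ldots,n-1$ that meet it. Thus $L\subseteq H_n$ and $|L|\le m_1\cdots m_{n-1}$.

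By (3.1), a guess is available at every vertex of $L$. Substituting these guesses gives a function of $\omega$ and the recorded permutations. By (3.3), it differs from the $n$-digit prefix of $x^i(v)$ with probability at most $2^{1-n}$. By the Borel–Cantelli lemma, letting $n\to\infty$ recovers $x^i(v)$ almost surely. This holds for all $i$ and $v$, so we recover $x=x^0$, every $\kappa$, and every $\sigma=\pi\circ\kappa^{-1}$. □

### 3.2. Tools for locality.

The formulas $\pi_{k,n}$ have no common bound on their range. The next lemma replaces a formula by messages, each involving only two consecutive positions on a path. Its inductive step is the protocol of [3]. What we need in addition is that the encoding is bijective, a property emphasized in [1].

**LEMMA 13** (Relay). *Let $\Phi:I_1\times\cdots\times I_h\to S$ be a map between nonempty finite sets. There are nonempty finite sets $R_2,\ldots,R_h$ and $O_1,\ldots,O_h$, maps $f_1,\ldots,f_h$, and a bijection*
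$$D:O_1\times\cdots\times O_h\to S\times R,\qquad R=R_2\times\cdots\times R_h,$$
*with the following property. For $y\in\prod_i I_i$ and $\rho\in R$, put $o_i=f_i(y_i,\rho_i,\rho_{i+1})\in O_i$, where the arguments $\rho_1$ and $\rho_{h+1}$ are omitted. Then*
$$D(o_1,\ldots,o_h)=\big(\Phi(y),\beta_y(\rho)\big),$$
*where $\beta_y$ is a permutation of $R$ for each $y$.*

**PROOF.** For $h=1$ the set $R$ is a point, and we take $O_1=S$ and $f_1=\Phi$. Let $h>1$, and identify $I_1$ and $S$ with cyclic groups. Put $R_2=I_1\times S^{I_1}$ and $O_1=I_1\times S$. For $\rho_2=(a,b)$, define
$$o_1=\big(y_1+a,\ b(y_1+a)\big),$$
and define a table $\Theta\in S^{I_1}$ by
$$\Theta(j)=\Phi(j-a,y_2,\ldots,y_h)+b(j).$$
The table is a function of the $h-1$ arguments $(y_2,\rho_2),y_3,\ldots,y_h$. Applying the induction hypothesis to this function gives $R_3,\ldots,R_h$, messages $o_2,\ldots,o_h$ of the required form, and a bijection $D'$. On these messages $D'$ returns $(\Theta,\rho')$, where $\rho'$ is a bijective function of $(\rho_3,\ldots,\rho_h)$ for fixed $y$ and $\rho_2$.

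For an arbitrary element of $\prod_iO_i$, write $o_1=(p,q)$ and $D'(o_2,\ldots,o_h)=(\Theta,\rho')$, and set
$$D(o_1,\ldots,o_h)=\big(\Theta(p)-q,\ (p,\Theta),\ \rho'\big).$$
This is a bijection onto $S\times R$. On the actual messages its first coordinate is $\Phi(y)$. Finally, for fixed $y$, the value $p$ determines $a$, then $\Theta$ determines $b$, and then $\rho'$ determines $\rho_3,\ldots,\rho_h$. So $\beta_y$ is a permutation. □

**PROOF OF PROPOSITION 4.** Fix $(k,n)$. Some finite path from the identity in the Cayley graph of $\Gamma$ visits all the group elements used by the formula $\pi_{k,n}$. So we may write
$$\pi_{k,n}(v)=\Phi\big(y(\eta_1v),\ldots,y(\eta_hv)\big),\qquad \eta_1=\mathrm{id},\quad\eta_{i+1}=\tau_{j_i}\eta_i,$$
where $y(u)$ is a fixed finite list of coordinates of $z(u)$. Apply Lemma 13 to $\Phi$. Give each vertex $u$ masks $\rho_i(u)$, uniform on $R_i$, for $2\le i\le h$, and define its *messages* by
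$$o_i(u)=f_i\big(y(u),\ \rho_i(u),\ \rho_{i+1}(\tau_{j_i}u)\big),\qquad1\le i\le h .$$
Do this for every $(k,n)$, using separate masks.

The output at $u$ lists its matching bits, its coins and all its messages. This is an element of a countable product of finite sets, which we convert to $U'_u\in[0,1]$ by Lemma 5, using the uniform laws on both sides. We have defined a rule of radius two that does not depend on $\nu$.

For each $(k,n)$ and $v$, put $y^v=(y(\eta_iv))_i$, $\rho^v=(\rho_i(\eta_iv))_i$ and $o^v=(o_i(\eta_iv))_i$. Each $\eta_i$ permutes $V$. Hence the tuples $\rho^v$ partition the masks and the tuples $o^v$ partition the messages, even if a path visits a vertex more than once. By Lemma 13,
$$D(o^v)=\big(\pi_{k,n}(v),\ \beta_{y^v}(\rho^v)\big). \tag{3.4}$$

Given $\omega$ and $z$, the second coordinates in (3.4) are independent and uniform over all $k,n,v$. Together with Lemma 12(a), this shows that given $\omega$ the pairs in (3.4) are independent and uniform. Since each $D$ is a bijection, so are the messages. The matching bits and coins are independent and uniform given $\mathcal N$, which proves (a).

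The network and the outputs determine $\omega$ and the messages, and hence both coordinates in (3.4). Lemma 12(b) recovers $z$ from the first coordinates. Inverting each $\beta_{y^v}$ then recovers the masks. This proves (b). □

### 3.3. Proof of the main theorem.

We now absorb a Poisson process of unknown intensity into the labels of another.

**PROPOSITION 14.** *Fix $s>0$. There is a Borel map $\chi_s:\mathbb M\times\mathbb M\to\mathbb M$, commuting with $G$, that is an isomorphism from $(r,s)$ to $s$ for every $r>0$. If $\mu$ is $\ell$-regular and $(\xi',\mu')$ agrees with $(\xi,\mu)$ on $B_{11\ell}$, then their images agree on $B_\ell$.*

**PROOF.** For $\alpha>0$, go through $k=1,2,\ldots$ and put $k$ in $K(\alpha)$ if doing so keeps $\sum_{j\in K(\alpha),\,j\le k}1/j$ at most $\alpha$. Infinitely many $k$ are rejected, and at each of them the remainder is less than $1/k$. Thus $[0,\alpha)$ is partitioned into consecutive half-open intervals of lengths $1/k$, $k\in K(\alpha)$.

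Consider the graph of sites of $\mu$. For a site $v$ with bounded cell, let $\alpha_v=\mathcal L(C_v)$, and put $v\in W_k$ if $k\in K(\alpha_v)$. Apply $T[\mathsf u_{A_v},\mathsf u_{[0,\alpha_v)}]\circ g_v^{-1}$ to each point of $\xi\cap C_v$. For $k\in K(\alpha_v)$, take the images in the interval of length $1/k$ and translate that interval to $[0,1/k)$. Encode the resulting finite set as a binary string $x_k(v)$ by a fixed Borel injection. For other $k$, let $x_k(v)$ be the zero string. Let $U_v=T[\mathsf u_\Delta,\mathsf u_{[0,1]}](\lambda_v)$.

When $\mu$ has law $P_s$, the graph and the sets $W_k$ form a stationary network. Take the rule that Proposition 4 provides for it, and let $\chi_s(\xi,\mu)$ be $\mu$ relabeled by
$$\lambda'_v=T[\mathsf u_{[0,1]},\mathsf u_\Delta](U'_v).$$
If a site within graph distance two of $v$ has an unbounded cell, we keep $\lambda_v$ instead; almost surely this never occurs. The map commutes with $G$, since an isometry induces an isomorphism of the decorated graphs.

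For locality, apply Lemma 10. Only the new labels at sites in $B_{2\ell}$ affect the output in $B_\ell$. The sites within graph distance two of these lie in $B_{6\ell}$. Their markers and cells are the same for $\mu$ and $\mu'$, and their cells lie in $B_{7\ell}$, where $\xi$ and $\xi'$ agree. So the relevant new labels coincide.

Let $(X,Y)$ have law $P_r\times P_s$, and condition on the skeleton of $Y$, which determines the network. The image of $X\cap C_v$ is a Poisson process of intensity $r$ on $[0,\alpha_v)$, independently for different $v$. So by Lemma 9, the $U_v$ and $x_k(v)$ are inputs with law $\nu$, where $\nu_k$ is the law of an encoded Poisson process of intensity $r$ on $[0,1/k)$. By Proposition 4(a), the new labels are independent and uniform. Hence $\chi_s(X,Y)$ has law $P_s$, by Lemma 9.

By Lemma 7, the output determines the skeleton of $Y$ and the new labels, and thus the network and the $U'_v$. Proposition 4(b) recovers the $U_v$ and $x_k(v)$. By Lemma 5, these determine $Y$ and $X$ almost surely. □

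**PROOF OF THEOREM 2.** Put $\phi=\chi_s\circ\psi_s$. By Propositions 11 and 14, it commutes with $G$ and is an isomorphism from $r$ to $s$ for every $r>0$.

Let $w(\mu)=121\ell$, where $\ell$ is the least positive integer such that $\mu$ is $11\ell$-regular and $\psi_s(\mu)_2$ is $\ell$-regular. If there is no such $\ell$, let $w(\mu)=\infty$. Suppose $\mu'$ agrees with $\mu$ on $B_{121\ell}$. Then $\psi_s(\mu')$ agrees with $\psi_s(\mu)$ on $B_{11\ell}$, and so $\phi(\mu')$ agrees with $\phi(\mu)$ on $B_\ell\supseteq B_1$. Thus $w$ is a coding window.

For $t\ge121$, take $\ell=\lfloor t/121\rfloor\ge t/242$. Under $P_r$, the process $\psi_s(\mu)_2$ has law $P_s$. So Lemma 8 gives
$$P_r(w>t)\le C_1e^{-c_1r(11\ell)^d}+C_1e^{-c_1s\ell^d},$$
which implies (1.1). □

## 4. Concluding remarks.

It remains to prove Theorem 3. We then extend Theorem 2 to marked processes and pose a question about constants. Throughout this section $\Lambda=d^{-1}\mathbb Z^d$, so that the unit balls centered in $\Lambda$ cover $\mathbb R^d$.

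### 4.1. Lower bounds on coding windows.

For $r<s$ we extend the argument of [10], Proposition 24. For $r>s$ we use injectivity: when the output has a large hole, the input points in the hole must be recorded by output points outside it.

**PROOF OF THEOREM 3(a).** Let $X$ have law $P_r$, and let $Y=\phi(X)$.

*The case $r<s$.* Suppose some $\mu$ has $\mu(B_t)=0$ and $w(\mu)\le t$. Then $Y\cap B_1$ is constant on the event $\{X(B_t)=0\}$. The constant is $\varnothing$, since this is the only atom of the law of $Y\cap B_1$. By equivariance under $\Lambda$, almost surely $X(B_{L+t+1})=0$ implies $Y(B_L)=0$. Hence $r\mathcal L(B_{L+t+1})\ge s\mathcal L(B_L)$ for all $L$, which is false. So no such $\mu$ exists, and $P_r(w>t)\ge e^{-r\mathcal L(B_t)}$ for all $t$.

*The case $r>s$.* If the conclusion fails, there is an $a>3^ds$ such that
$$P_r(w>t)\le e^{-a\mathcal L(B_t)}\qquad\text{for all large }t. \tag{4.1}$$
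Replace $w(\mu)$ by the least $n$ such that $\phi(\cdot)\cap B_1$ is constant on the configurations agreeing with $\mu$ on $B_n$. This preserves (4.1). Now $\{w\le n\}$ depends only on $\mu\cap B_n$; it is coanalytic, and hence universally measurable.

Write $w_z(\mu)=w(\mu-z)$, and call $z\in\Lambda$ *active* for $\mu$ if $\phi(\mu)$ meets $B(z,1)$. We claim that almost surely
$$X\subseteq\bigcup_{z\text{ active}}B(z,w_z+1). \tag{4.2}$$
Let $\mathbb M_0$ be a Borel set of full measure on which $\phi$ is injective and equivariant. For a cube $Q$ of diameter at most $1$, let $E_Q$ be the set of $\mu\in\mathbb M_0$ for which $Q$ misses $B(z,w_z(\mu))$ for every active $z$.

Suppose $\mu,\mu'\in E_Q$ agree outside $Q$. Their images agree on $B(z,1)$ for every $z$ active for $\mu$, so $\phi(\mu)\subseteq\phi(\mu')$. By symmetry the images are equal, and so $\mu=\mu'$. Thus each configuration outside $Q$ has at most one extension in $E_Q$. The law of $X\cap Q$ has no atom other than $\varnothing$, so Fubini's theorem gives $\mathbb P(X\in E_Q,\ X(Q)>0)=0$. Tiling $\mathbb R^d$ by such cubes proves (4.2).

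Choose $b<\min(r,3^{-d}a)$ and $\varepsilon\in(0,1)$ with $b(1-\varepsilon)^d>s$, and let $L$ be large. Let $F_L$ be the event that for some $z\in\Lambda$ with $w_z>L$, the ball $B(z,w_z+1)$ meets $B_L$. By (4.1),
$$\mathbb P(F_L)\le\sum_{z\in\Lambda}P_r\big(w>\max(L,\|z\|-L-1)\big)\le L^{O(1)}e^{-a\mathcal L(B_L)} .$$

Suppose that $Y(B_L)=0$ and $F_L$ fails. Every active $z$ has $\|z\|>L-1$. So each ball in (4.2) that meets $B_{(1-\varepsilon)L}$ has center in $B_{2L+1}$ and satisfies $\varepsilon L-2\le w_z\le L$. By the Vitali covering lemma, there are disjoint balls $B(z_i,n_i+1)$ among these, with $n_i=w_{z_i}$, whose triples cover all of them. By (4.2), $X$ has no point in
$$A=B_{(1-\varepsilon)L}\setminus\bigcup_iB(z_i,3n_i+3).$$
Comparing volumes bounds the number of selected balls in terms of $\varepsilon$ and $d$. Hence there are only $L^{O(1)}$ possible families $(z_i,n_i)_i$.

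For a fixed family, the events $\{w_{z_i}=n_i\}$ and $\{X(A)=0\}$ depend on disjoint regions and are independent. Since $a>3^db$ and $r>b$, for large $L$ their intersection has probability at most
$$e^{-r\mathcal L(A)}\prod_ie^{-a\mathcal L(B_{n_i-1})}\le e^{-b\mathcal L(A)}\prod_ie^{-b\mathcal L(B_{3n_i+3})}\le e^{-b(1-\varepsilon)^d\mathcal L(B_L)}.$$
Altogether,
$$e^{-s\mathcal L(B_L)}=\mathbb P\big(Y(B_L)=0\big)\le L^{O(1)}\Big(e^{-a\mathcal L(B_L)}+e^{-b(1-\varepsilon)^d\mathcal L(B_L)}\Big),$$
which is false for large $L$. □

### 4.2. Finitary inverses.

The obstruction is that a finitary inverse for one source would also invert the other.

**PROOF OF THEOREM 3(b).** Suppose $\theta$ exists. Let $X$ and $X'$ be independent with laws $P_r$ and $P_{r'}$, and let $Z_n$ equal $X'$ on $B_n$ and $X$ elsewhere. The law of $Z_n$ is absolutely continuous with respect to $P_r$. So almost surely, for every $n$, the map $\phi$ is equivariant at $Z_n$ and $\theta(\phi(Z_n))=Z_n$.

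The process $Y=\phi(X')$ has law $P_s$, so the coding window $R$ of $\theta$ at $Y$ is almost surely finite. Cover $B_R$ by finitely many unit balls centered in $\Lambda$. The windows of $\phi$ for $X'$ at these centers are almost surely finite. Hence $\phi(Z_n)$ agrees with $Y$ on $B_R$ for large $n$, and then
$$\theta(Y)\cap B_1=\theta(\phi(Z_n))\cap B_1=Z_n\cap B_1=X'\cap B_1 .$$
But $\theta$ sends $P_s$ to $P_r$, so $r=r'$, a contradiction. □

### 4.3. Marked processes and products.

Proposition 4 allows arbitrary laws $\nu_k$, so more than the intensity may be unknown.

**THEOREM 15.** *Fix $s>0$. A single isometry-equivariant map is an isomorphism onto $(\mathbb M,P_s)$ from every Poisson process with i.i.d. marks in $[0,1]$, whatever its intensity $r$ and its mark distribution. It has a coding window satisfying* (1.1).

**PROOF.** Apply $\psi_s$ to the unmarked process, letting each free point keep its mark when it moves. Since $\psi_s$ ignores the marks, we obtain a marked process with the original law and an independent Poisson process of intensity $s$. This pair determines the input. In the proof of Proposition 14, let $x_k(v)$ encode the points together with their marks. This changes only the laws $\nu_k$, so the rest of the argument and the coding window are unchanged. □

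A finite product of Poisson systems is a Poisson process with finitely many marks. So one map serves all such products, with any number of factors and any intensities. This gives a source-universal form of [10], Theorem 25.

### 4.4. The constant in the exponent.

For $r\ne s$, Theorems 2 and 3 determine the best rate of decay of the coding window up to a factor depending only on $d$. We have not determined this factor.

**QUESTION 1.** For $r\ne s$, what is the supremum of those $a$ for which some isomorphism from $r$ to $s$ satisfies $P_r(w>t)\le e^{-a\mathcal L(B_t)}$ for all large $t$? Does it decrease if the isomorphism must be source-universal?
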